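# A short construction of the core model below zero hand-grenade

Claude

*Autonomous unpublished manuscript*

## 0. The theorem

A premouse is *small* (in Schindler's words, below zero hand-grenade) if no extender on its sequence has a critical point κ that is a limit of <κ-strong cardinals. Schindler's hypothesis [Sch, §4] is that premice are small. We need only the instance that he applies in his Lemma 4.2:

**(H)** A premouse is small if its proper levels are small and its top extender is countably complete.

A counterexample to (H) is a sharp for an inner model with a proper class of strong cardinals: iterate its top extender through the ordinals.

**Theorem.** Assume ZFC + (H). There is a proper class premouse K, definable without parameters, with the following properties.

1. K is iterable.
2. K is unchanged by set forcing.
3. K is full: if F is countably complete and (K‖ν, F) is a premouse, then F = E^K_ν.
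4. K has weak covering: cf(β^{+K}) ≥ |β| for all β ≥ ω₂.
5. K is universal: in a coiteration with K of length Ord + 1, the other side does not drop, and its last model has height Ord and is an initial segment of the last model on the K side.

**Previous proofs.** The theorem is due to Schindler [Sch]. He proves weak covering for K^c using generalized bicephali and a maximality theorem for iterates of K^c. He then extracts K using thick classes, the hull property and beavers.

Jensen and Steel [JS] later proved the stronger theorem that K exists if there is no inner model with a Woodin cardinal. They use a robust K^c and its stack, adapt Steel's theory [St], and use weak covering to fit local versions of K together. Both papers obtain (4) by appeal to the proofs in [MSS] and [MS].

**What is new.** We prove all of (1)–(5) from basic fine structure, quoting no theorem about K or K^c. There are three main simplifications.

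- The intersection of the thick hulls is large by a pigeonhole argument (Proposition 4.2). This needs no hull property and no covering argument for K^c at singular cardinals.
- Phalanxes are iterable by absoluteness (§5). This needs no bicephali, and it fits the local versions of K together without weak covering.
- For weak covering we take a least counterexample. All intermediate successor cardinals then have uncountable cofinality, so the intermediate ultrapowers are automatically iterable. This removes the simultaneous induction of [MSS].

**Borrowed ideas.** Almost linearity and realization by countable completeness come from [Sch]. Stacks and their cofinality come from [JSSS]. Thick hulls are due to Mitchell and Steel, and their τ-closed form comes from [JS]. The outline of the covering argument and Schimmerling's way of avoiding protomice come from [MSS]. Pressing down in place of countable closure goes back to Jensen, Magidor and [MS]. We prove everything we use from these methods.

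## 1. Fine structure

### Conventions and quoted facts

We use Jensen-indexed premice [Z, Ch. 9], iterated with the degree conventions of [FSIT]. We write o(M) for the height of M, M|ν for its level of height ν, and M‖ν for that level without its top extender.

An extender E with critical point μ is viewed as a cofinal elementary map from M‖μ^{+M} into its *target*. We put λ(E) = E(μ), and lh(E) is the height of the target. *Measurable* means the critical point of a total extender on the sequence. Unadorned cofinalities and sizes are computed in V.

Each premouse M carries a finite degree n at which it is sound, and M* denotes its n-th reduct. Models of ZFC⁻ have degree 0. *Below M* are its proper levels and M itself at smaller degrees.

We regard "is a cardinal" as an amenable predicate of M*. An *embedding* is a Σ₀-elementary map of reducts, with its canonical extension.

An *iteration* is a stack of maximal normal trees, where one may drop at the start of each tree. *Drop* means a drop in model or degree. An iteration of M is *above μ* if its critical points exceed μ, and its lengths and the heights of the models dropped to exceed μ^{+M}. A *mouse* is a small iterable premouse. Branches are unique by Lemma 1.2, so no strategies are involved.

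We quote the following facts from [FSIT] and [Z].

**(F1) Copying.** Iterations, including trees on phalanxes, can be copied along embeddings. If the iteration is above μ, or is a normal tree with all lengths greater than μ⁺, the last copy map agrees with the given map on P(μ).

**(F2) Solidity.** A mouse M of degree n has a solid and universal parameter p_{n+1}. Its (n+1)-st core is (n+1)-sound and has the same projectum ρ_{n+1} and the same subsets of it. The core embeds in M by a map that is the identity below ρ_{n+1}.

**(F3) Condensation.** If M is a sound mouse, σ: H → M is fully elementary, and crit σ = ρ_ω(H) is a cardinal of M, then H is a level of M.

**(F4) Branches.** Let a mouse Q be reached from an (n+1)-sound mouse M by a nontrivial branch of degree n, with critical point at least ρ_{n+1}(M). This is the situation after a last drop. Then:

- Q is n-sound but not (n+1)-sound;
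- ρ_{n+1}(Q) = ρ_{n+1}(M), and the branch map is the core map;
- ρ_n(Q) is at least the length of each extender on the branch.

This needs only weak amenability, because by solidity (p_{n+1}, ρ_{n+1}) is the least pair whose theory is missing from the model (see [Schl, §2]). In a tree on a single premouse, closeness gives more: along a drop-free stretch M′ → Q with critical point at least κ, every Σ₁(Q*) subset of κ is Σ₁(M′*).

We also use absoluteness of wellfoundedness. If M is not iterable, some countable structure that embeds in M has a countable bad iteration. The counterexamples whose reducts embed in a given structure r are the branches of a tree defined from r and ω₁. This gives:

**(A)** Mice remain mice in forcing extensions. If e: N → N′ is elementary between transitive ZFC⁻ models containing ω₁, and no counterexample embeds in r ∈ N, then none embeds in e(r).

### Almost linearity

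**Lemma 1.1.** Let E lie on a small premouse, with critical point μ, target N and λ = λ(E).

(a) No cardinal in [μ, λ) is <λ-strong in N|λ.

(b) λ = sup{E(f)(μ) : f: μ → μ}, and ρ₁(N, E) < λ.

(c) No normal iterate of Ult(P, E), formed with critical points at least λ, carries an extender with critical point in [μ, λ) and length greater than λ.

*Proof.* (a) Otherwise, by elementarity, μ is a limit of <μ-strong cardinals.

(b) If the supremum is λ′ < λ, then N|λ′ ≺ N|λ, and E↾λ′ ∈ N by the initial segment condition. If ρ₁ ≥ λ, then all E↾ξ with ξ < λ are in N. Either way μ is <λ-strong in N|λ.

(c) The ordinal λ is a cardinal in the iterate. So an offending extender on a proper level has its fragments in N|λ, contradicting (a). An offending top extender would descend either from one on a proper level or from the top extender of Ult(P, E). The critical point of the latter lies in the range of the ultrapower map, which omits [μ, λ). ∎

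By (b), the first extender of a branch map j is determined by j↾P(crit j). Inductively, j determines all extenders on the branch.

**Lemma 1.2.** In a normal tree on a small premouse, let β be the predecessor of α+1, and let μ = crit E_α. Then the part of the tree from β to α is a tree on M_β with all critical points greater than μ. Consequently:

- successive extenders applied to one node have decreasing critical points;
- a tree of limit length has exactly one cofinal branch;
- if α+1 is not a drop in model, then μ is measurable in M_β.

*Proof.* Induct on α. By Lemma 1.1(c), μ avoids the intervals [crit E, λ(E)) for E on the branch to α. Let β′ be the last node on that branch before which all these intervals lie below μ. Then λ(E_ξ) ≤ μ for ξ < β′. The next extender on the branch, if there is one, has critical point in (μ, λ(E_{β′})). So β′ = β.

Thus a node that leaves the current branch never returns to it, and every node in [β, α] lies above β. The extenders applied to β in this interval have decreasing critical points, the last of which exceeds μ. The others have critical point at least λ(E_β).

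Each node has finitely many successors, and following the last successors gives the unique cofinal branch. For the final claim, pull back the existence of a total extender on μ along the branch from β to α. ∎

### Collapsers

Let N ⊨ ZFC⁻ be a passive premouse with largest cardinal κ and height ν. A *collapser* of N is a premouse P of degree n such that:

- P‖ν = N and ν = κ^{+P} ≤ ρ_n(P), where ν = o(P) is allowed;
- P* is the Σ₁-hull of κ ∪ {q} for some q.

Then ρ_{n+1}(P) ≤ κ. For a cofinal elementary e: N → N′, form Ult(P, e) by taking the ultrapower of P*, with elements e(f)(a) for a < e(κ), and decoding.

Call (P, e) *exceptional* if n = 0, P has a top extender with critical point μ < κ, and either e is discontinuous at μ^{+N} or o(P) = ν. The extension of embeddings lemma gives our last quoted fact (compare [MSS, §2.5]).

**(F5)** If (P, e) is not exceptional and Ult(P, e) is wellfounded, then Ult(P, e) is a collapser of N′.

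**Lemma 1.3.** Let P be a collapser of N.

(a) cf ρ_n(P) = cf ν.

(b) Suppose P is a mouse, ω₁ ∈ N, cf ν > ω, and (P, e) is not exceptional. Then R = Ult(P, e) is a mouse. Every countable subset of R* lies in the range of an embedding k: r → R* with r ∈ N′ and k↾(e(κ)+1) = id.

(c) Suppose N is the increasing union of cofinal elementary substructures X_β for β < α, where α is a limit and cf α ≠ cf ν. Let π_β: N_β → N be the uncollapse of X_β. For all large β, there is a collapser P̄ of N_β with P = Ult(P̄, π_β). Its reduct is the collapse of the Σ₁-hull of (X_β ∩ κ) ∪ {q}.

*Proof.* Let h be the Σ₁ Skolem function with parameter q, a partial map from κ onto P*. It is the increasing union of approximations h_ξ ∈ P*, for ξ < ρ_n(P). Each h′_ξ = h_ξ ∩ (κ × N) belongs to N. The ranges of the h′_ξ are bounded in N and exhaust it, which gives (a).

(b) For large limit ξ, collapse the hull of (κ+1) ∪ {q} in P*|ξ. This gives r_ξ ∈ N and an embedding k_ξ: r_ξ → P* with k_ξ ∈ P*. The images of the k_ξ embed the e(r_ξ) in R*, and each element of R* lies in all but boundedly many of their ranges. By (a), the same holds for countable subsets. No counterexample to iterability embeds in r_ξ, so by (A) none embeds in e(r_ξ). Hence R is wellfounded and iterable.

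(c) Take an increasing cofinal sequence of ordinals ξ = h(x_ξ), of length cf ν. Since the cofinalities differ, all large X_β contain x_ξ and h′_ξ for cofinally many ξ. Let Z = h″(X_β ∩ κ). Elementarity of X_β, applied to the h′_ξ, gives Z ∩ N = X_β. Also Z contains cofinally many h_ξ, so P* = {f(a) : f ∈ Z, a < κ}. Collapse Z and decode. ∎

## 2. The model K^c

A *μ-extender of M* is an extender with critical point μ and domain P(μ) ∩ M that lies on M or on an iterate of M above μ. A mouse M of degree n is *good* if its μ-extenders are countably complete for all μ < ρ_n(M).

**Lemma 2.1.** Let M be small, of degree n, and suppose that everything below M is a mouse. For μ < ρ_n(M), suppose that every μ-extender of M lying on M, or on an iterate of something below M, is countably complete. Then M is good.

*Proof.* Let σ₀: M̄ → M be elementary with M̄ countable, and consider a countable normal tree on M̄. For each undropped node α we define an embedding σ_α: M̄_α → M, commuting with the branch maps.

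Dropped nodes are handled by copying. Let γ be the last undropped node on the branch to a dropped node α. By Lemma 1.2, every extender applied to γ before stage α drops at least as far as the one on this branch. So the tree from γ to α is a tree on something below M̄_γ, and σ_γ copies it to something below M.

At undropped limits take the direct limit map. Now let α+1 be undropped, with predecessor β and μ = crit E_α. Let σ be σ_α or the copy map at α. By Lemma 1.2, σ agrees with σ_β on P(μ). By hypothesis, σ(E_α) is countably complete. So there is an order-preserving t: λ(E_α) → σ_β(μ) such that a ∈ E_α(X) implies t″a ∈ σ_β(X). Put

σ_{α+1}([a, f]) = σ_β(f)(t″a).

This is an embedding by Łoś's theorem.

The same procedure continues through stacks, so M is iterable. If the iteration is above μ, the last map agrees with σ₀ on P(μ) and sends any μ-extender to a countably complete one. So M is good. ∎

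Fix an uncountable regular τ and put Ω = (2^{τ^{++}})⁺. Define N_ξ for ξ ≤ Ω, starting from the hereditarily finite sets.

- Suppose N_ξ is passive and (N_ξ, F) is a premouse for some countably complete F with cf(crit F) ∈ {τ⁺, τ⁺⁺}. Choose any such F and let N_{ξ+1} = (N_ξ, F).
- Otherwise N_{ξ+1} is the next J-level over the core of N_ξ.
- At limits take the eventual values of the levels.

By (H), each N_ξ is small. Lemma 2.1 shows inductively that N_ξ and its successive cores are good. Its hypothesis passes from the n-th core to the next because the core map is the identity below ρ_{n+1}. It passes to a limit stage because, if μ⁺ exists there, then P(μ) is eventually constant. The successor steps are immediate. The same induction shows that every measurable has cofinality τ⁺ or τ⁺⁺.

Put K^c = N_Ω. By the usual bookkeeping [FSIT, §11], it has height Ω. Moreover, if K^c‖ν ⊨ ZFC⁻ and its largest cardinal λ is a cardinal of K^c, then K^c‖ν is some N_ξ, and no later stage projects below λ. Together with Lemma 1.1(b), this gives:

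**Lemma 2.2.** There is no countably complete F such that (K^c‖ν, F) is a premouse, λ(F) is a cardinal of K^c, and cf(crit F) ∈ {τ⁺, τ⁺⁺}. ∎

## 3. Towers

Let W be a mouse of regular height Ω > ω₁ with no largest cardinal. In §§3–6, Y denotes an elementary submodel of a large H_θ, of size less than Ω, containing the relevant objects, with δ = Y ∩ Ω an ordinal.

A *thread* is a sound mouse M properly extending W with ρ_ω(M) = Ω. Its image under the collapse of Y is the collapse M_δ of Hull^M(δ). By (F3), M_δ is a level of W.

Levels L_δ of W, with ρ_ω(L_δ) = δ < o(L_δ), *cohere* if their theories with parameters from δ increase with δ. If they cohere on an unbounded set, their direct limit is a thread M with M_δ = L_δ. It is iterable because each countable elementary submodel embeds in some L_δ.

Threads are linearly ordered, since their collapses are. There is a thread, and there is no last one, since the next J-levels of the W|δ, or of the M_δ, cohere. The union of the threads is the *stack* W⁺. Let s = o(W⁺).

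Suppose s < Ω⁺. For 0 < γ ≤ s, fix a surjection u_γ: Ω → γ and put g_γ(δ) = ot(u_γ″δ). On a club, g_γ(δ) = ot(Y ∩ γ). Let C_δ be the least level of W of height at least g_s(δ) with projectum δ, if there is one. Every thread M has o(M_δ) < g_s(δ) on a club. Hence:

**(★)** The C_δ do not cohere on any stationary set.

**Definition.** Let τ be uncountable and regular. A *τ-tower* is a passive mouse W of regular height Ω such that α^τ < Ω for all α < Ω, no measurable of W has cofinality τ, and one of the following holds:

- (I) W has a largest cardinal γ, and cf^W(γ) is not measurable in W;
- (II) W has no largest cardinal, and cf s = Ω.

Suppose a mouse of height Ω has a largest cardinal γ that is a limit cardinal in it. Its subsets of γ are determined by their initial segments, so

(3.1) Ω ≤ |γ|^{cf γ}.

It follows that cf^W(γ) > τ in every tower of type (I).

**Proposition 3.1.** Assume (H). For each uncountable regular τ there is a τ-tower. It is either of type (I), or of type (II) with C_δ defined for stationarily many δ of cofinality τ.

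*Proof.* Let W = K^c. If W has a largest cardinal γ, then γ is regular in W or, by (3.1), cf γ > τ⁺⁺. In both cases W is of type (I). If W has no largest cardinal and s = Ω⁺, then W⁺ is of type (I), since its measurables reflect to W.

So assume s < Ω⁺. The collapse of W⁺ is W⁺_δ = W‖g_s(δ). We have W⁺ ⊨ ZFC⁻, since otherwise C_δ = W⁺_δ on a club, contradicting (★).

*Claim. If Y is countably closed and cf δ ∈ {τ⁺, τ⁺⁺}, then g_s(δ) < δ^{+W}.*

Otherwise the uncollapse is a map π: W|δ^{+W} → W⁺. Let λ = sup{π(f)(δ) : f: δ → δ} and F(X) = π(X) ∩ λ. The set Z = {π(f)(a) : a < λ} has Z ∩ Ω = λ, and λ is a cardinal of W. The collapse of Z is the union of the M_λ for threads M ∈ Y, so it is some W‖ν. Then (W‖ν, F) is a premouse, whose initial segment condition is vacuous by the choice of λ. Since Y is countably closed, F is countably complete. This contradicts Lemma 2.2 and proves the claim.

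So for stationarily many δ of each of these two cofinalities, C_δ is a collapser of W⁺_δ.

Suppose cf s < Ω. Choose one of the two cofinalities that differs from cf s. The natural maps π_{βδ}: W⁺_β → W⁺_δ and π_β: W⁺_β → W⁺ are cofinal. By Lemma 1.3(c), C_δ = Ult(P̄, π_{βδ}) for some β < δ and some P̄ coded by a subset of β in W. By Fodor's lemma, β and P̄ are constant on a stationary set. On this set, modulo a club, C_δ is the collapse of the fixed structure Ult(P̄, π_β). So these C_δ cohere, contradicting (★). Hence W is of type (II).

Finally, given a club, take a limit point δ′ of it to which the claim applies. Let v ∈ W map δ′ onto g_s(δ′). For club many δ < δ′ we have g_s(δ) = ot(v″δ) < δ^{+W}. Some such δ in the given club has cofinality τ. ∎

## 4. Witnesses

Let W be a τ-tower. *Almost all δ* means all δ of cofinality τ in some club. In type (I) put s = Ω, so that g_γ is eventually constant with value γ for γ < s.

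A substructure X ≺ W is *thick* if X ∩ Ω is closed under suprema of increasing τ-sequences and

Γ(X) = {γ < s : g_γ(δ) ∈ X for almost all δ}

is cofinal in s. The set Γ(X) is then τ-closed. Since cf s = Ω and W has definable Skolem functions, an intersection of fewer than Ω thick hulls is thick. In type (II), X contains δ and g_s(δ) for almost all δ, because g_s(δ) is the supremum of the g_γ(δ) for γ ∈ Y ∩ Γ(X).

An elementary map k between mice of height Ω is *continuous* if it is continuous at every ordinal of cofinality τ. Then k(δ) = δ for almost all δ. For a thread M, the k(M_δ) therefore cohere, giving a thread k(M).

**Lemma 4.1.** Let W be a τ-tower.

(a) If k: W → W′ is continuous and W is of type (II), then the k(M) are cofinal in the stack of W′. In either type, ran k is thick if W′ is a τ-tower.

(b) The collapse of a thick hull is a τ-tower.

(c) If i, j: W → W′ are continuous, then {x : i(x) = j(x)} is thick.

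*Proof.* In type (I) these are immediate facts about τ-clubs. Assume type (II).

(a) Let s′ be the supremum of the o(k(M)), and suppose M′ is the least thread of W′ of height at least s′. For almost all δ, the ordinal g_s(δ) has cofinality τ, so k(g_s(δ)) = g_{s′}(δ). Also M′_δ is the least level of W′ of at least this height with projectum δ. By elementarity, C_δ exists and k(C_δ) = M′_δ. So the C_δ cohere, contradicting (★). The second assertion follows from the first.

(b) The uncollapse σ is continuous, so the conditions on measurables transfer. For γ ∈ Γ(X) above Ω, let M be the least thread of height at least γ. For almost all δ, M_δ is definable from δ and g_γ(δ), so it is in X. The σ⁻¹(M_δ) cohere. Thus σ maps the threads of the collapse cofinally into those of W.

(c) The set is elementary and τ-closed. By (a), above any thread there is an increasing τ-sequence of threads whose i-images and j-images interleave. If γ is the supremum of their heights, continuity gives i(g_γ(δ)) = j(g_γ(δ)) for almost all δ. ∎

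A *τ-witness* is a τ-tower S all of whose thick hulls include τ. By Lemma 4.1(c):

**(R)** Any two continuous maps from a τ-witness S to the same model agree on S|τ.

**Proposition 4.2.** Assume (H). There is a τ-witness for every uncountable regular τ.

*Proof.* Take W from Proposition 3.1, and let D be the set of ordinals that lie in all its thick hulls. For each ξ < Ω, choose a thick X_ξ with X_ξ ∩ ξ ⊆ D. We show that |D| > τ.

In type (I), the collapse of X_γ has height Ω and largest cardinal ot(D ∩ γ). So |D| ≥ 2^τ.

In type (II), suppose |D| ≤ τ. Put Z_δ = ⋂_{ξ<δ} X_ξ. By diagonal intersection, Z_δ contains δ and g_s(δ) for almost all δ. So for stationarily many δ it contains C_δ, and hence the set A_δ ⊆ δ coding the theory of C_δ.

Since 2^τ < Ω, the set A_δ ∩ D is constant on a stationary set. If δ < δ′ lie in this set, then A_δ and A_{δ′} ∩ δ both belong to Z_δ, and they agree on Z_δ ∩ δ ⊆ D. By elementarity they are equal. So the C_δ cohere, contradicting (★).

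Now choose ξ with ot(D ∩ ξ) = τ, and let σ: S → W be the uncollapse of X_ξ. If Z is thick in S, then σ″Z is thick by Lemma 4.1(a) and (b). So σ″Z includes D ∩ ξ = σ″τ. ∎

**Proposition 4.3.** A τ-witness remains a τ-witness after forcing of size less than τ.

*Proof.* Iterability, the cardinal arithmetic and the relevant cofinalities are preserved. There are no new threads: some condition decides M_δ for unboundedly many δ, and the decided values cohere.

If Ẋ is forced to be thick, let X be the set of points forced to lie in Ẋ. It is elementary and τ-closed. Every club or τ-club of Ω or of s in the extension contains one from the ground model, so Γ(X) is cofinal. Hence τ ⊆ X. ∎

## 5. Iterability of phalanxes

Fix a τ-witness S of height Ω. Let μ < τ be a cardinal of S, and put A = S|μ^{+S}.

A *pattern* is a sequence ⟨X_i : i < ω⟩ of subsets of μ² that belong to A. It is *B-bad* if there are functions f_i: μ → Ord in B such that

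f_{i+1}(y) < f_i(x) whenever (x, y) ∈ X_i.

A cofinal elementary map G on A with critical point μ *realizes* the pattern if there are a_i with (a_i, a_{i+1}) ∈ G(X_i) for all i. A tree t *realizes* it if t has a branch of the form ⟨(X_i, y_i) : i < ω⟩.

Call G or t *safe* if it realizes no S-bad pattern. Thus G is safe exactly when Ult(S, G) is wellfounded. Let t⊗A be the tree of attempts to build a branch of t together with functions showing that its pattern is A-bad.

A transitive ZFC⁻ model containing A is *faithful* if each of its trees t with t⊗A wellfounded is safe. A mouse M with M‖μ^{+M} = A is:

- *weakly μ-correct* if all its μ-extenders are safe;
- *μ-correct* if, in addition, t is safe whenever an iterate of M above μ contains A, t and a rank function for t⊗A.

Both properties pass to iterates above μ. By (F1), they pull back along embeddings that are the identity on A. If M is μ-correct, any ZFC⁻ model M‖ν containing A is faithful.

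**Lemma 5.1.**

(a) Let R be a mouse with R‖μ^{+R} = A, and let N be faithful with ω₁ ∈ N. Suppose every countable subset of R* lies in the range of an embedding k: r → R*, where r ∈ N and k is the identity on A ∪ {A}. Then R is μ-correct.

(b) S is μ-correct. If G is safe with critical point μ, then U = Ult(S, G) is a mouse and is μ′-correct for all μ′ < μ.

*Proof.* (a) Suppose not, and take a countable elementary hull of the failure. For a suitable r we obtain:

- a countable premouse whose reduct embeds in r, with μ and A in the range;
- a countable iteration of it above the preimage of μ;
- in the last model, an extender or a ranked tree as in the definition, together with a pattern that it realizes.

The image of this pattern in A is S-bad.

Let t ∈ N search for such data and output the image pattern. Then t is not safe. On the other hand, given any branch of t, compose its embedding with k and copy its iteration to R. Its pattern is then realized by an extender with transitive target, or by a tree t′ for which t′⊗A is ranked. So the pattern is not A-bad. Thus t⊗A is wellfounded, contradicting faithfulness.

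(b) Suppose t ∈ S realizes an S-bad pattern. The functions f_i lie in some level of S. By absoluteness, S contains such a branch together with its sequence of functions. The union of their ranges has size at most μ in S, and collapsing it puts the functions in A. So S is faithful, and (a) applies with R = N = S.

The model U is a mouse by (A). At μ′ < μ, every S-bad pattern is U-bad. So the same argument shows that U is faithful and μ′-correct. ∎

A *phalanx* consists of a premouse N, a cardinal ρ ≤ τ of N, and, for each N-cardinal μ < ρ, a mouse P_μ with P_μ‖μ^{+P_μ} = N‖μ^{+N}. A tree on it starts on N and uses lengths greater than ρ. An extender with critical point μ < ρ is applied to P_μ.

**Lemma 5.2.** Suppose N is a mouse and, for each μ < ρ, one of the following holds:

(i) P_μ = S and N is μ-correct;

(ii) P_μ is a collapser of N‖μ^{+N} of height greater than μ^{+N}, with μ ≥ ω₁ and cf(μ^{+N}) > ω.

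Then every model of every tree on the phalanx is a mouse. If all P_μ are S, weak correctness of N suffices.

*Proof.* Suppose an extender G with critical point μ < ρ is used. By Lemma 1.1(c), the tree continues as a tree on U = Ult(P_μ, G), with critical points at least λ(G), until it uses a critical point below μ. So the tree consists of finitely many blocks.

It suffices to show that each new root U is a mouse and is μ′-correct for all μ′ < μ of type (i). In case (i), G is safe and Lemma 5.1(b) applies. In case (ii), the target of G is faithful at each such μ′, by correctness of the previous root. So Lemmas 1.3(b) and 5.1(a) apply. ∎

## 6. Comparison and the definition of K

Consider a linear sequence of ultrapowers and direct limits starting from S. Suppose each extender has length less than Ω, and its critical point is below τ or is measurable in the model to which it is applied.

At stages below Ω the models have height Ω. In type (I), this is because the image of cf^S(γ) is never a critical point. Call the last model *tall* if it has height Ω.

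The map from S to a tall model is continuous. Indeed, if cf ξ = τ, then cf^S(ξ) is at least τ and is not measurable in S, so its images are never critical points.

We compare countably many trees simultaneously. At each stage take the least index at which the current models do not all agree, and use every extender with that index. Stop when one model is an initial segment of all the others. It never happens that all the trees use the same extender.

**Lemma 6.1.** Suppose that at stages below Ω all models produced are mice, and each is tall or has size less than Ω. Then either the comparison stops before stage Ω, or the models at stage Ω are equal and tall.

*Proof.* Suppose it lasts Ω stages. The last models Q_k have a common part Q of height Ω.

Suppose o(Q_k) > Ω, and take Y. The usual reflection argument shows that δ is on the k-th branch, that the branch map from δ has critical point δ, and that this map agrees with the uncollapse on Q|δ^{+Q}. In particular, Q_k‖Ω^{+Q_k} collapses to Q|δ^{+Q}.

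It follows that Q has no largest cardinal and that its stack is Q_k‖Ω^{+Q_k}. This stack has cofinality less than Ω, since the branch map sends δ^{+Q} cofinally into it. By Lemma 4.1(a), Q is not tall.

A last model of height exactly Ω would be tall, because a model of size less than Ω that is moved Ω times ends with height greater than Ω. So all the Q_k have height greater than Ω. But then all branch maps from δ agree on P(δ) ∩ Q, and all the trees use the same extender. This is a contradiction.

Hence every Q_k has height Ω and is tall. ∎

A normal tree T on S with last model M_θ is *low* if every node except 0 is dropped. Let ρ ≤ τ be at least every length in T. Let N be a small premouse of size less than Ω in which ρ is a cardinal, with N|ρ = M_θ|ρ.

The phalanx Φ(T, N, ρ) takes for P_μ the model to which a normal extension of T would apply an extender with domain P(μ) ∩ N. We omit T when it is trivial.

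**Lemma 6.2 (absorption).** Compare a nonempty countable family of phalanxes Φ(T, N_k, ρ), and possibly also T itself, continued normally. Assume all models produced are mice.

(a) For some k, the main branch runs from N_k without a drop, and its last model is an initial segment of all the others. The branch map is the identity below ρ.

(b) Suppose we compare just Φ(T, N, ρ) and T, where N has degree n, is (n+1)-sound, and has ρ_{n+1}(N) = ρ < ρ_n(N). Then N ⊴ M_θ.

*Proof.* Regard a branch through P_μ as continuing the corresponding branch of T. Then each main branch either runs from some N_k without a drop, or is dropped, or ends in a tall model. Here we use Lemmas 1.2 and 6.1. Let Q be the shortest last model.

If Q is tall, all last models equal Q. By (R), the maps from S agree on S|τ. On a phalanx side the critical point is below ρ, so all the branches have the same first extender. It does not belong to T, as T is low. So all the trees use it in the comparison, a contradiction.

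If Q is dropped, it is unsound, so again all last models equal Q. Unless (a) holds, all branches are dropped. By (F4), they all use the same extenders from their last drops on. On a phalanx side one of these is not in T, which gives the same contradiction. This proves (a).

For (b), if N moves then Q is unsound, and (F4) gives this contradiction once more. So N is an initial segment of the last model Q′ on the T side.

Suppose T was extended, with first new length ν. Then ρ < ν ≤ o(N), and ν is a cardinal of Q′. So N = Q′, and Q′ is dropped, say of degree m. By (F4), ρ_m(Q′) ≥ ν, so m ≤ n. But Q′ is not (m+1)-sound, a contradiction. ∎

**Lemma 6.3 (maximality).** Let e: S|μ^{+S} → S‖ν be cofinal and elementary with critical point μ, where ν ≤ τ and λ = e(μ) is a cardinal of S. Then e is not safe, and cf(μ^{+S}) = ω.

*Proof.* Suppose e is safe. Let j: S → U = Ult(S, e), and compare U with S. All lengths are at least ν. By Lemma 6.1 and (F4), we get maps k: U → Q and i: S → Q into a common tall model. By (R), i and k∘j agree on S|τ.

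If crit k < μ, then i and k have the same first extender, which is impossible. So crit i = μ, and μ is measurable in S.

As in Lemma 1.1, smallness now implies that no cardinal in [μ, λ) is <λ-strong in U|λ. So the first extender on the U side with critical point below λ would have critical point below μ. By Lemma 1.2 this would force crit k < μ. Hence k↾λ = id.

The first extender E of i therefore has λ(E) = sup_f e(f)(μ) ≤ λ. Since lh(E) ≥ ν = λ^{+Q}, we get λ(E) = λ and E = E^S_ν. By Lemma 1.1(b), λ is not a cardinal of S, a contradiction.

Finally, suppose cf(μ^{+S}) > ω. Each pattern then lies in some S|ζ with ζ < μ^{+S}, and the restriction of e to S|ζ belongs to S. So S contains the tree of attempts to realize by e a pattern from S|ζ. This tree realizes no A-bad pattern, so it is safe. Then e is safe, which we have just refuted. ∎

**Proposition 6.4.** If S is a τ-witness, S′ is a τ′-witness and τ ≤ τ′, then S|τ = S′|τ.

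*Proof.* Suppose ρ < τ is a cardinal of both and S|ρ = S′|ρ. We first show, by induction on μ < ρ, that an extender G with critical point μ is safe for S exactly when it is safe for S′.

Suppose G is safe for S′ but realizes an S-bad pattern, with functions f_i. Let N be the collapse of the hull in S of A ∪ {A} ∪ {f_i : i < ω}. It is weakly correct below μ for S, and so by induction for S′.

Apply Lemmas 5.2 and 6.2(a) over S′ to Φ(N, μ). The pattern is then Q′-bad for a normal iterate Q′ of S′ with all lengths greater than μ⁺. Copy this tree along S′ → Ult(S′, G). We obtain a map from Q′ to a wellfounded model that agrees with G on A. Since G realizes the pattern, this gives a descending sequence of ordinals. The converse is symmetric.

So every level of S′ with projectum ρ is weakly correct for S below ρ. By Lemma 6.2(b), it is a level of S. The same holds with S and S′ exchanged, so they agree up to a common ρ⁺. Limit steps are trivial. ∎

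**Definition.** K is the union of the S|τ, over all τ and all τ-witnesses S.

By Propositions 4.2 and 6.4, K is a proper class premouse. Its levels are mice, which gives (1). Proposition 6.4 does not use (H), so it holds in every forcing extension. With Proposition 4.3, this gives (2).

*Proof of (3).* Suppose N = (K‖ν, F) is a counterexample, and let μ = crit F. By (H), N is small. Take a τ-witness S with τ > ν, and compare Φ(N, λ(F)) with S.

The phalanx side first applies F to P_μ. After that it uses only critical points below μ or at least λ(F). By countable completeness, any countable hull of Ult(P_μ, F) embeds in P_μ by a map that agrees with the uncollapse on bounded subsets of μ. So countable hulls of the remaining tree copy to trees on S, and all models produced are mice.

But the main branch does not run from N. This contradicts Lemma 6.2(a). ∎

## 7. Weak covering

Suppose (4) fails. Then there are a regular Θ ≥ ω₂ and a successor cardinal λ = κ^{+K} > Θ of K with cf λ < Θ. Take λ least for this Θ.

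By (2), we may force with Col(Θ, λ) and assume that |λ| = Θ. By minimality, every successor cardinal of K in [Θ, κ] has cofinality Θ. Fix a τ-witness S with τ > λ.

**Goal.** *Find a collapser R of K|λ that is a mouse and is weakly μ-correct for all K-cardinals μ < κ.*

This gives a contradiction. Let n be the degree of R and ρ = ρ_{n+1}(R) ≤ κ. The core of R is weakly correct below ρ, so it is a level of S by Lemmas 5.2 and 6.2(b). The subset of ρ missing from R then belongs to K|λ, and hence to R.

Write K|λ as the union of a continuous increasing chain ⟨X_α : α < Θ⟩ of cofinal elementary substructures of size less than Θ. Let π_α: K_α → K|λ be the uncollapse, and let π_{βα} = π_α⁻¹∘π_β. Write κ_α for the largest cardinal of K_α and λ_α for its height.

Restrict to a club of α > ω₁ with crit π_α = α and π_α(α) = Θ. Let D be the set of its points of cofinality ω₁. After thinning the club, we have for all α ∈ D:

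(7.1) Every successor cardinal of K_α in [α, κ_α] has cofinality ω₁.

Let η = η_α be the K-cardinality of α. It is α if Θ is a limit cardinal of K, and otherwise it is the K-predecessor of Θ. In either case η ≥ ω₁.

### Step 1. For all but nonstationarily many α ∈ D, η^{+K_α} < η^{+K}

This is trivial if Θ is a successor cardinal of K. Otherwise, suppose equality holds on a stationary set.

For such α, (F3) shows that K|α^{+K} is an initial segment of K_α. By Lemma 6.3, the restriction of π_α to it is not safe, and cf(α^{+K}) = ω. By (7.1), K_α = K|α^{+K}.

Choose an S-bad pattern ⟨X_i^α⟩, with functions f_i, that π_α realizes by ordinals a_i^α < Θ. Also choose a sequence ⟨c_i : i < ω⟩ cofinal in α^{+K} with all π_α(c_i) in X₀.

Consider the functions on α that are definable in S from α, the f_i and the c_i. Restrict each to the arguments whose values lie in K_α. These are countably many elements of K_α, so they all lie in ran π_{βα} for some β < α. Hence

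Hull^S(β ∪ {α} ∪ {f_i, c_i : i < ω}) ∩ K_α = ran π_{βα}.

Let σ_α: N_α → S be the uncollapse of this hull. It extends π_{βα}, and the preimage pattern ⟨X̄_i^α⟩ is N_α-bad.

By Fodor's lemma, fix β for stationarily many α. Among these choose α₀ < α₁ < ⋯ such that a_i^{α_k} < α_{k+1} for all i and k.

Apply Lemmas 5.2 and 6.2(a) to the phalanxes Φ(N_{α_k}, β). For some k, the pattern ⟨X̄_i^{α_k}⟩ is bad in the last model of the (k+1)-st tree. Copy that tree to S using the identity and σ_{α_{k+1}}. This shows that the sets

π_{βα_{k+1}}(X̄_i^{α_k}) = π_{α_k}(X_i^{α_k}) ∩ α_{k+1}²

form a bad pattern in a wellfounded model. But they contain the pairs (a_i^{α_k}, a_{i+1}^{α_k}), so we get a descending sequence of ordinals.

This proves Step 1. Remove the exceptional α from D.

### Step 2. K_α does not move

Fix α ∈ D. We build a low tree T = T_α on S, by removing least disagreements with K_α, until its last model agrees with K_α below λ_α. Inductively, its lengths are cardinals of K_α greater than η.

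Let μ be a cardinal of K_α such that the current last model M_θ agrees with K_α below μ^{+K_α}. If μ < η, then P_μ = S.

If μ ≥ η, then by Step 1 and lowness, P_μ is a proper level of S or an initial segment of a dropped model. The extenders on the branch leading to it have λ(E) ≤ μ. So P_μ is a collapser of K_α‖μ^{+K_α}. By (7.1) and Lemma 5.2:

(7.2) Lemma 6.2 applies to Φ(T, N, ρ) whenever ρ ∈ [η, κ_α] is a cardinal of K_α, N|ρ = K_α|ρ, and N is a mouse that is μ-correct for all μ < η.

The model M_θ is S or is unsound, so it is not an initial segment of K_α. Suppose the two disagree, first at ν < λ_α. Then ν > η.

If ν is not a cardinal of K_α, let ρ be its cardinality there, and let N be the first level of K_α of height at least ν that projects to ρ. Since π_α embeds N in a level of S, N is correct below η. By (7.2) and Lemma 6.2(b), N ⊴ M_θ, a contradiction.

So ν is a cardinal of K_α, and the disagreement is an extender G on M_θ. Extend T by G.

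If G were applied to S without a drop, then μ = crit G < η. The map π_α∘G would send K|μ^{+K} cofinally into a segment of K, and would send μ to a cardinal of K. Moreover cf(μ^{+K}) = cf ν = ω₁ by (7.1). This contradicts Lemma 6.3. So T remains low.

At the end put R_α = P_{κ_α}. It is a collapser of K_α. All critical points of T are at least η, so R_α is μ-correct for μ < η.

### Step 3. The case cf λ > ω

Fix α ∈ D and start with P = R_α. Suppose P has degree 0 and a top extender F with critical point μ ∈ [η, κ_α).

Write the parameter generating P over κ_α as F(g)(b). The set of all F(f)(a, b) with a < κ_α is cofinal and elementary in the passive part of P, and it is closed under the fragments of F. So it is Σ₁-elementary in P, and hence is all of P.

Thus F is generated by κ_α ∪ {b}, and Ult(P_μ, F) is again a collapser of K_α. It is a mouse by Lemma 1.3(b). If it has a top extender with critical point below κ_α, that critical point is below μ. Replace P by this ultrapower. After finitely many replacements the supposition fails.

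Now (P, π_α) is not exceptional. If P has degree 0 and a top extender F with critical point μ < η, then π_α is continuous at μ⁺. Also o(P) > λ_α, since otherwise π_α∘F would contradict Lemma 6.3.

By Lemmas 1.3(b) and 5.1, with the faithful model K|λ, the premouse R = Ult(P, π_α) achieves the Goal.

### Step 4. The case cf λ = ω

By Lemma 1.3(c) and Fodor's lemma, there is β ∈ D such that, for stationarily many α ∈ D,

R_α = Ult(R̄_α, π_{βα}),

where R̄_α is a collapser of K_β. It embeds in R_α, so it is a mouse and is correct below η_β. It is determined by its degree n and a set B_α ⊆ κ_β coding the Σ₁-theory of its reduct. This set is not in K_β.

*Claim. B_α is definable with parameters over R_β.*

Compare Φ(T_β, R̄_α, κ_β) with T_β. By (7.2), R̄_α iterates to some Q ⊴ Q′, where Q′ is the last model of an extension of T_β. The set B_α is Σ₁ over Q*, so ρ_{n+1}(Q) ≤ κ_β. By Lemma 1.3(a), cf ρ_n(Q) = ω.

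If T_β is not extended, then Q = R_β and we are done. Otherwise the new lengths are at least λ_β, so B_α ∉ Q′ and Q = Q′. By (F4), Q′ is dropped and has degree n.

Let E be the first new extender on the branch to Q′. There is no drop after E, since one would give ρ_{n+1}(Q′) ≥ lh(E) > κ_β.

If μ = crit E < κ_β, then E is applied to a collapser P_μ. By (7.1) and Lemma 1.3(a), cf ρ_n(Q′) = ω₁, a contradiction.

So crit E ≥ κ_β, and E is applied to an initial segment of the last model of T_β. This segment has the same subsets of κ_β as K_β. By (F4), B_α is definable over it. So the segment is R_β, which proves the claim.

Since |R_β| < Θ, the claim shows that R̄_α is a fixed R̄ for stationarily many α. Put R = Ult(R̄, π_β).

Choose Y ≺ H_θ, of size less than Θ and containing all these objects, with Y ∩ K|λ = X_α for such an α. The collapse of Y sends R to R_α. So R is wellfounded and is a collapser of K|λ. It is a mouse, because a countable counterexample in Y would embed in R_α.

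It remains to prove weak correctness. If it fails, reflection gives μ < κ_α and a μ-extender G of R_α that realizes an S̄-bad pattern, where S̄ is the collapse of S.

If μ < η, the pattern is S-bad, contradicting the correctness of R_α. So μ ≥ η.

Since S̄ embeds in S, (7.2) applies to Φ(T_α, S̄, κ_α). The pattern is therefore bad in the last model Q′ of a normal extension of T_α. From the node carrying P_μ onward, this extension is a tree on the phalanx with top model P_μ and lower models ⟨P_{μ′} : μ′ < μ⟩.

Replace the top model by U = Ult(P_μ, G). By Lemmas 1.3(b) and 5.1(a), U is a mouse and is correct below η. So Lemma 5.2 applies to the new phalanx.

Copy the tree to the new phalanx. We obtain a map from Q′ to a wellfounded model that agrees with G on P(μ). If no extender is used from that node onward, the pattern is already P_μ-bad and we use the ultrapower map itself. Either way, G cannot realize the pattern.

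This contradiction achieves the Goal and proves (4). ∎

## 8. Universality

Suppose a coiteration of K with M has length Ord + 1. Let Q be the common part of the last models, of height Ord. It suffices to show that the last model on the M side has height Ord.

Suppose it is longer. As in Lemma 6.1, the two sides cannot both be longer. So the K side does not drop and sends ordinals to ordinals. Write K^ξ for its models and i_{ξζ} for its maps.

By reflection, there is a singular cardinal δ on both branches such that:

- δ is inaccessible in Q and δ^{+Q} < δ⁺;
- K^δ and Q have the same subsets of δ;
- i_{ξδ}″δ ⊆ δ for all ξ < δ on the branch.

If i_{0δ}(δ) = δ, then δ^{+Q} ≥ δ^{+K} = δ⁺ by (4), a contradiction.

Otherwise, consider the first ultrapower on the branch that moves δ. It is discontinuous at δ. So it is applied to some K^ξ that contains a cofinal map f: μ → δ, where μ < δ is its critical point. Then i_{ξδ}(f)↾μ is cofinal in δ. Thus δ is singular in Q, again a contradiction.

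This proves (5) and completes the proof of the Theorem. ∎

## References

- [FSIT] W. Mitchell and J. Steel, *Fine Structure and Iteration Trees*, Lecture Notes in Logic 3, Springer, 1994.
- [JS] R. Jensen and J. Steel, K without the measurable, *J. Symbolic Logic* 78 (2013), 708–734.
- [JSSS] R. Jensen, E. Schimmerling, R. Schindler and J. Steel, Stacking mice, *J. Symbolic Logic* 74 (2009), 315–335.
- [MS] W. Mitchell and E. Schimmerling, Weak covering without countable closure, *Math. Res. Lett.* 2 (1995), 595–609.
- [MSS] W. Mitchell, E. Schimmerling and J. Steel, The covering lemma up to a Woodin cardinal, *Ann. Pure Appl. Logic* 84 (1997), 219–255.
- [Sch] R. Schindler, The core model for almost linear iterations, *Ann. Pure Appl. Logic* 116 (2002), 205–272. Numbering follows arXiv:math/0002089.
- [Schl] F. Schlutzenberg, The definability of 𝔼 in self-iterable mice, arXiv:1412.0085.
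- [St] J. Steel, *The Core Model Iterability Problem*, Lecture Notes in Logic 8, Springer, 1996.
- [Z] M. Zeman, *Inner Models and Large Cardinals*, de Gruyter, 2002.
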